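# A short proof of Breuvart's characterization of the K-models of $\mathcal H^*$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuvart proved that an extensional, test-sensible K-model of the λ-calculus is fully abstract for head normalization if and only if it is hyperimmune. We give a short, self-contained proof. It needs no rewriting theory for the calculus with tests, no theory of Böhm trees, and no auxiliary model. The required parts of the Hyland–Wadsworth theorem are proved directly.

## 1. Introduction

Write $M\sqsubseteq N$ if, for every context $C$, the term $C[N]$ has a head normal form whenever $C[M]$ has one. The induced equivalence $\equiv$ is the theory $\mathcal H^*$. We prove the main theorem of [5]. The definitions are recalled in Sections 2 and 3.

**Theorem (Breuvart).** *For an extensional, test-sensible K-model $D$, the following are equivalent.*

- (i) *$D$ is hyperimmune.*
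- (ii) *$D$ is inequationally fully abstract: $M\sqsubseteq N\iff[\![M]\!]\subseteq[\![N]\!]$ for all λ-terms $M,N$.*
- (iii) *$D$ is fully abstract: $M\equiv N\iff[\![M]\!]=[\![N]\!]$ for all λ-terms $M,N$.*

### Previous proofs

Hyland [9] and Wadsworth [11] described $\sqsubseteq$ by Böhm trees up to infinite η-expansion, and proved that Scott's $D_\infty$ is fully abstract. Breuvart announced the theorem above in [3] and gave two full proofs, the only ones I know of.

- The operational proof [5] first establishes confluence, standardization and invariance of bounded convergence for a λ-calculus with tests. It also uses Wadsworth's separation lemma and the full abstraction of $D_\infty$.
- The semantic proof [4] assumes approximability in place of test-sensibility. It uses the Böhm-tree description of $\sqsubseteq$ and an intermediate property, quasi-approximability. The equivalence of the two hypotheses is a further theorem [6].

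Breuvart, Manzonetto and Ruoppolo [7] proved an analogue for relational graph models, using the Böhm-tree description and a decomposition of infinite η-expansions.

### What is new

The contribution is the proof, which has four simplifications.

1. **Tests are eliminated at the outset** by reading them as Boolean formulas (Lemma 1). This replaces all three rewriting theorems of [5] and leaves an induction principle with one rule.
2. **Separation takes one step.** We enlarge $\sqsubseteq$ to a relation that visibly passes to the arguments of a head normal form (Lemma 2). No separating context has to be assembled along a branch of a tree.
3. **One induction analyses the counterexample** (Lemma 4). It replaces two divergence arguments in [5], and also gives half of the required observational equivalence.
4. **One β-equation gives the other half** (Lemma 5), so $D_\infty$ is not needed.

The same proof gives the approximable version of the theorem (Section 6).

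Several ideas are inherited. The descent in Lemma 3, the shape of the induction following it, and the terms $J_n$ are Breuvart's. Substituting tuplers of large, distinct arities is Böhm's technique [2]. Lemmas 2 and 5 are forms of classical facts from [9, 11]. The wrappers in Lemma 5 cross a redex as Hyland's and Wadsworth's labels do, and David and Nour [8] gave a syntactic proof of the case $g=1$. None of these results is assumed below.

## 2. Definitions and the head rule

### Terms

A head normal form (hnf) is a term $\lambda y_1\dots y_n.\,xM_1\cdots M_m$. We write $M\Downarrow H$ if the head reduction of $M$ ends in $H$, and then say that $M$ *converges*. Put $I=\lambda x.x$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$. We use these textbook facts [1, Chapters 6 and 8].

- A term converges iff it is β-equal to an hnf. Hence $\sqsubseteq$ is invariant under $=_\beta$.
- Two β-equal hnfs have the same abstractions, head variable and number of arguments, and corresponding arguments are β-equal.
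- If $MN$ or $M[N/x]$ converges, so does $M$.
- Fixed points exist, and total recursive functions are λ-definable on the Church numerals $\underline n$.

### Models

For finite antichains $a,b$ of a poset $D$, write $a\le b$ if $a$ is contained in the downward closure ${\downarrow}b$. An *extensional K-model* is a poset $D$ with a bijection $(a,\alpha)\mapsto(a\to\alpha)$ from pairs of a finite antichain and an element onto $D$, such that

$$a\to\alpha\le b\to\beta\iff b\le a\text{ and }\alpha\le\beta .$$

For each $k\ge0$, an element unfolds uniquely as $\alpha=\alpha[1]\to\dots\to\alpha[k]\to\alpha^{(k)}$, and

$$\alpha\le\beta\iff \alpha^{(k)}\le\beta^{(k)}\text{ and }\beta[i]\le\alpha[i]\text{ for }1\le i\le k. \tag{1}$$

The model is *hyperimmune* if there are no sequence $(\alpha_n)_{n\ge0}$ in $D$ and total recursive function $g$ such that

$$\alpha_{n+1}\in\alpha_n[1]\cup\dots\cup\alpha_n[g(n)]\quad\text{for all }n. \tag{2}$$

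An *environment* $\rho$ assigns a finite antichain to each variable, empty for all but finitely many variables. Terms are interpreted by

$$
\begin{aligned}
[\![x]\!]_\rho&={\downarrow}\rho(x),\\
[\![\lambda y.M]\!]_\rho&=\{a\to\alpha:\alpha\in[\![M]\!]_{\rho[y:=a]}\},\\
[\![MN]\!]_\rho&=\{\alpha: a\to\alpha\in[\![M]\!]_\rho\text{ for some }a\subseteq[\![N]\!]_\rho\}.
\end{aligned}
$$

This is the standard interpretation [10]. The set $[\![M]\!]_\rho$ is downward closed, monotone in $\rho$, and invariant under βη-conversion. We write $[\![M]\!]\subseteq[\![N]\!]$ if the inclusion holds for every $\rho$. The clauses show that contexts preserve this relation.

### The head rule

Let $H=\lambda y_1\dots y_n.\,xM_1\cdots M_m$. Given $\rho$ and $\alpha$, put

$$\rho'=\rho[y_1:=\alpha[1],\dots,y_n:=\alpha[n]].$$

By definition, $\alpha\in[\![H]\!]_\rho$ iff $b_1\to\dots\to b_m\to\alpha^{(n)}\le\beta$ for some $\beta\in\rho'(x)$ and some antichains $b_i\subseteq[\![M_i]\!]_{\rho'}$. By (1) and downward closure, we may take $b_i=\beta[i]$. Thus

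$$\alpha\in[\![H]\!]_\rho\iff\exists\beta\in\rho'(x):\ \alpha^{(n)}\le\beta^{(m)}\text{ and }\beta[i]\subseteq[\![M_i]\!]_{\rho'}\text{ for all }i\le m. \tag{3}$$

Define judgements $\rho\vdash M:\alpha$ **inductively** by the corresponding rule:

> If $M\Downarrow\lambda y_1\dots y_n.\,xM_1\cdots M_m$, and $\beta\in\rho'(x)$ satisfies $\alpha^{(n)}\le\beta^{(m)}$, and $\rho'\vdash M_i:\gamma$ for all $i\le m$ and $\gamma\in\beta[i]$, then $\rho\vdash M:\alpha$.

Derivations are finite. Their existence and height are unaffected by renaming variables or by changing $\rho$ outside the free variables of $M$. Bound names may therefore be chosen fresh.

## 3. Eliminating tests

We recall the definitions of [5, §§2.1–2.2]. Tests occur only in this section.

The calculus with tests adds terms $\sum_j\bar\tau_{\beta_j}(Q_j)$, where the $Q_j$ are tests. A *test* is built by finite sums and products from *atoms* $\tau_\alpha(M)$. Both operations are associative and commutative, with units $0$ and $\epsilon$ respectively. Put $\bar\epsilon_a=\sum_{\beta\in a}\bar\tau_\beta(\epsilon)$.

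A head step of a test either distributes a product over sums or replaces one of its outermost atoms by that atom's head reduct. An atom has at most one head reduct, given by

$$
\begin{aligned}
\tau_{a\to\alpha}(\lambda y.P)&\longrightarrow\tau_\alpha(P[\bar\epsilon_a/y]),\\
\tau_\alpha((\lambda y.P)N\vec L)&\longrightarrow\tau_\alpha(P[N/y]\vec L),\\
\tau_\alpha\Big(\big(\textstyle\sum_j\bar\tau_{b_j\to\beta_j}(Q_j)\big)N\vec L\Big)&\longrightarrow\tau_\alpha\Big(\big(\textstyle\sum_j\bar\tau_{\beta_j}(Q_j\cdot\prod_{\gamma\in b_j}\tau_\gamma(N))\big)\vec L\Big),\\
\tau_\alpha\big(\textstyle\sum_j\bar\tau_{\beta_j}(Q_j)\big)&\longrightarrow\textstyle\sum_{j:\,\alpha\le\beta_j}Q_j .
\end{aligned}
$$

A closed test converges if it head reduces to a test $\epsilon+Q$, possibly with $Q=0$. On pure λ-terms, convergence has its usual meaning.

A test denotes a set of environments. The atom $\tau_\alpha(M)$ denotes $\{\rho:\alpha\in[\![M]\!]_\rho\}$, sums denote unions, and products denote intersections. At $\rho$, the term $\sum_j\bar\tau_{\beta_j}(Q_j)$ denotes ${\downarrow}\{\beta_j:\rho\in[\![Q_j]\!]\}$. In particular, $\bar\epsilon_a$ denotes ${\downarrow}a$.

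The model is *test-sensible* if each term or test converges exactly when its interpretation is nonempty (for a term, at some $\rho$). Assume this from now on. Applying it to the pure terms $C[M]$ and $C[N]$ gives

$$[\![M]\!]\subseteq[\![N]\!]\ \Longrightarrow\ M\sqsubseteq N. \tag{4}$$

**Lemma 1.** *If $M$ is a pure λ-term and $\alpha\in[\![M]\!]_\rho$, then $\rho\vdash M:\alpha$.*

*Proof.* Let $\langle\rho,M,\alpha\rangle$ be the closed atom obtained from $\tau_\alpha(M)$ by substituting $\bar\epsilon_{\rho(x)}$ for each free variable $x$. Since $\bar\epsilon_{\rho(x)}$ denotes $[\![x]\!]_\rho$, this atom has nonempty interpretation iff $\alpha\in[\![M]\!]_\rho$. By test-sensibility, it suffices to show that the atom diverges when $\rho\vdash M:\alpha$ is underivable.

Starting from $\langle\rho,M,\alpha\rangle$, the first two reduction rules follow the head reduction of $M$, consuming its leading abstractions. If $M$ diverges, they produce an infinite sequence of atoms. If $M\Downarrow\lambda y_1\dots y_n.\,xM_1\cdots M_m$, they lead to $\langle\rho',xM_1\cdots M_m,\alpha^{(n)}\rangle$. Then $m$ uses of the third rule and one use of the fourth give

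$$\sum_{\substack{\beta\in\rho'(x)\\ \alpha^{(n)}\le\beta^{(m)}}}\ \prod_{i\le m}\ \prod_{\gamma\in\beta[i]}\langle\rho',M_i,\gamma\rangle . \tag{5}$$

In either case, call this sequence of atoms the *run* of the judgement. It includes the initial atom and excludes the final test (5).

Declare a closed atom *false* if it belongs to the run of some underivable judgement, and *true* otherwise. Extend this valuation to closed tests, reading sums as "or" and products as "and".

The reduct of a false atom is false. Indeed, it is either the next atom of the same run or the test (5) of an underivable judgement. In the latter case every summand has a factor whose judgement is underivable, since otherwise the head rule would apply.

Distribution preserves truth values, and "and" and "or" are monotone. Hence every head reduct of a false test is false. Since $\epsilon+Q$ is true, a false test cannot converge. ∎

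From here on, all terms are pure.

## 4. Hyperimmunity implies inequational full abstraction

Give each variable $x$ a different positive integer $\#x$. Let

$$T_p=\lambda u_1\dots u_pv.\,vu_1\cdots u_p,$$

and let $\sigma_q$ substitute $T_{q\cdot\#x}$ for every free variable $x$. Define

$$M\preceq N\quad\iff\quad M\sigma_q\sqsubseteq N\sigma_q\text{ for all sufficiently large }q .$$

This relation is invariant under $=_\beta$, and $M\preceq N$ implies $My\preceq Ny$. It contains $\sqsubseteq$, because a context can perform a substitution up to $=_\beta$.

**Lemma 2.** *If $xM_1\cdots M_m\preceq N$, then*

$$N\Downarrow\lambda z_1\dots z_k.\,xN_1\cdots N_mZ_1\cdots Z_k$$

*for some $k\ge0$, with $M_i\preceq N_i$ and $z_j\preceq Z_j$ for all $i,j$. This holds for any choice of fresh names $z_j$.*

*Proof.* For large $q$, put $s=q\cdot\#x-m\ge0$. Then

$$(xM_1\cdots M_m)\sigma_q=_\beta\lambda u_1\dots u_sv.\,v(M_1\sigma_q)\cdots(M_m\sigma_q)u_1\cdots u_s. \tag{6}$$

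First suppose $N=x'N_1\cdots N_r$. Then $N\sigma_q$ has the analogous form, with $t=q\cdot\#x'-r$ in place of $s$. If $s\ne t$, apply both terms to $\max(s,t)+1$ arguments, with a variable in position $s+1$ and $\Omega$ elsewhere. The left term converges. The right term gets $\Omega$ in head position and diverges.

Thus $s=t$, that is, $q(\#x-\#x')=m-r$, for all large $q$. This forces $x=x'$ and $m=r$. Now apply both terms to $s$ arbitrary arguments followed by the projection $\lambda u_1\dots u_{m+s}.u_i$. We obtain $M_i\sigma_q\sqsubseteq N_i\sigma_q$ for all large $q$, so $M_i\preceq N_i$.

For general $N$, equation (6) shows that $N\sigma_q$ converges for large $q$. Hence $N$ converges, say to $\lambda z_1\dots z_k.\,x'N_1\cdots N_r$. Applying both sides of the hypothesis to $z_1,\dots,z_k$ gives

$$xM_1\cdots M_mz_1\cdots z_k\preceq x'N_1\cdots N_r,$$

and the first case applies. ∎

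**Lemma 3.** *If $D$ is hyperimmune and $x\preceq N$, then $\rho(x)\subseteq[\![N]\!]_\rho$ for every $\rho$.*

*Proof.* Call a pair $(x,N)$ with $x\preceq N$ a *node*. By Lemma 2,

$$N\Downarrow\lambda z_1\dots z_k.\,xZ_1\cdots Z_k,$$

and the pairs $(z_j,Z_j)$ are again nodes, its *children*. Head reduction, with a fixed effective choice of fresh names, computes the finite list of children of any node. So each level of the tree descending from a given node is finite and can be computed. Let $g(n)$ be the size of level $n+1$, counting repetitions. Then $g$ is total recursive, and a node at level $n$ has at most $g(n)$ children.

Say that $\alpha$ is *missing* at $(x,N)$ if $\alpha\in\rho(x)\setminus[\![N]\!]_\rho$ for some $\rho$. In that case $\beta=\alpha$ is not a witness in (3), although $\alpha\in\rho'(x)$ and $\alpha^{(k)}\le\alpha^{(k)}$. So for some $j\le k$, an element of $\alpha[j]=\rho'(z_j)$ lies outside $[\![Z_j]\!]_{\rho'}$. This element is missing at the $j$-th child.

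If an element were missing at the root, iterating this step would give a sequence satisfying (2), contrary to hyperimmunity. ∎

**Proof of (i) ⇒ (ii).** By (4), Lemma 1 and the inclusion of $\sqsubseteq$ in $\preceq$, it suffices to prove

$$\rho\vdash M:\alpha\ \text{ and }\ M\preceq N\quad\Longrightarrow\quad\alpha\in[\![N]\!]_\rho .$$

We use induction on the height of the derivation. Let its last rule use $M\Downarrow\lambda y_1\dots y_n.\,xM_1\cdots M_m$ and $\beta\in\rho'(x)$, with the $y_i$ not free in $N$. Then $xM_1\cdots M_m\preceq N\vec y$, so Lemma 2 gives

$$N=_{\beta\eta}\lambda y_1\dots y_nz_1\dots z_k.\,xN_1\cdots N_mZ_1\cdots Z_k,\qquad M_i\preceq N_i,\quad z_j\preceq Z_j.$$

Choose the fresh $z_j$ with $\rho'(z_j)=\emptyset$, and put $\rho''=\rho'[z_j:=\alpha[n+j]]_{j\le k}$. We check that the same $\beta\in\rho''(x)$ is a witness in (3) for this hnf.

- From $\alpha^{(n)}\le\beta^{(m)}$ and (1), we get $\alpha^{(n+k)}\le\beta^{(m+k)}$ and $\beta[m+j]\le\alpha[n+j]$ for $j\le k$.
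- For $i\le m$, the induction hypothesis gives $\beta[i]\subseteq[\![N_i]\!]_{\rho'}\subseteq[\![N_i]\!]_{\rho''}$.
- For $j\le k$, Lemma 3 gives $\alpha[n+j]\subseteq[\![Z_j]\!]_{\rho''}$. By downward closure, $\beta[m+j]\subseteq[\![Z_j]\!]_{\rho''}$.

Hence $\alpha\in[\![N]\!]_\rho$. ∎

The implication (ii) ⇒ (iii) is immediate.

## 5. Full abstraction implies hyperimmunity

Suppose that $(\alpha_n)$ and a total recursive $g$ satisfy (2). There are closed terms $J_n$ such that

$$J_n=_\beta W_{n,g(n)},\qquad\text{where}\quad W_{n,k}=\lambda xy_1\dots y_k.\,x(J_{n+1}y_1)\cdots(J_{n+1}y_k). \tag{7}$$

To construct them, let $G$ and $S$ λ-define $g$ and the successor, and put $E=\lambda uwxy.\,w(x(uy))$. Take a fixed point $J=_\beta\lambda v.\,Gv\,(E(J(Sv)))\,I$ and set $J_n=J\underline n$. Then (7) follows from $W_{n,0}=I$ and $EJ_{n+1}W_{n,k}=_\beta W_{n,k+1}$.

We show that $J_0x\equiv x$, although $D$ distinguishes these terms.

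**Lemma 4.** *If $\rho\vdash P:\alpha$ and $P=_\beta J_nx$, then $\alpha\le\beta$ for some $\beta\in\rho(x)$, with strict inequality if $\alpha=\alpha_n$.*

*Proof.* We use induction on the derivation, for all $n$ and $x$ at once. Put $k=g(n)$. By (7),

$$P\Downarrow\lambda y_1\dots y_k.\,xP_1\cdots P_k\qquad\text{with }P_i=_\beta J_{n+1}y_i.$$

The last rule supplies $\beta\in\rho'(x)=\rho(x)$ with $\alpha^{(k)}\le\beta^{(k)}$ and $\rho'\vdash P_i:\gamma$ for all $i\le k$ and $\gamma\in\beta[i]$. By induction, each such $\gamma$ lies below an element of $\rho'(y_i)=\alpha[i]$, strictly if $\gamma=\alpha_{n+1}$. Thus $\alpha\le\beta$ by (1).

Suppose $\alpha=\beta=\alpha_n$. By (2), $\alpha_{n+1}\in\beta[i]=\alpha[i]$ for some $i\le k$. Then $\alpha_{n+1}$ lies strictly below another element of the antichain $\alpha[i]$, which is impossible. ∎

**Lemma 5.** $x\sqsubseteq J_0x$.

*Proof.* A *wrapper* is a finite, possibly empty, composite of operations $P\mapsto W_{n,k}P$. For every wrapper $w$ there are wrappers $w',w''$ such that

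$$w(P)\,Q=_\beta w'\big(P\,w''(Q)\big)\quad\text{for all }P,Q. \tag{8}$$

This is trivial for the empty wrapper and for $W_{n,0}=I$. For $W_{n,k+1}$ it follows from (7) and

$$W_{n,k+1}PQ=_\beta W_{n,k}\big(P(J_{n+1}Q)\big).$$

It passes to composites because $w_1(w_2(P))\,Q=_\beta w_1'\big(w_2'\big(P\,w_2''(w_1''(Q))\big)\big)$.

A *wrapping* of a term is obtained by putting a wrapper around each subterm occurrence. Since $C[J_0x]$ is β-equal to a wrapping of $C[x]$, it suffices to show that every wrapping of a convergent term converges.

A wrapping of a redex $(\lambda y.P)Q$ has the form $w_0\big(w(\lambda y.P^*)\,Q^*\big)$, where $P^*,Q^*$ are wrappings of $P,Q$. By (8), it is β-equal to

$$w_0\big(w'\big(P^*[w''(Q^*)/y]\big)\big),$$

which is a wrapping of $P[Q/y]$. Consequently, if $M$ β-reduces to $M'$, then every wrapping of $M$ is β-equal to a wrapping of $M'$.

Now let $M\Downarrow\lambda\vec y.\,z\vec M$, and let $M^*$ be a wrapping of $M$. Then $M^*\vec y$ is β-equal to a wrapping of $z\vec M$. Such a wrapping is built from $z$ by supplying arguments and applying wrappers.

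The property of having an hnf with *free* head variable $z$ is preserved by supplying an argument and by abstracting a variable other than $z$. By the form of $W_{n,k}$, it is therefore also preserved by wrappers. So $M^*\vec y$ converges, and hence so does $M^*$. ∎

**Proof of (iii) ⇒ (i).** Suppose $D$ is not hyperimmune, and take $J_0$ as above. Lemmas 1 and 4 give $[\![J_0x]\!]\subseteq[\![x]\!]$, so $J_0x\sqsubseteq x$ by (4). With Lemma 5, this gives $J_0x\equiv x$.

Now take $\rho(x)=\{\alpha_0\}$. Then $\alpha_0\in[\![x]\!]_\rho$, whereas Lemma 1 and the strict inequality in Lemma 4 give $\alpha_0\notin[\![J_0x]\!]_\rho$. So $D$ is not fully abstract. This completes the proof of the theorem. ∎

## 6. The approximable version

Sections 4 and 5 use test-sensibility only through Lemma 1 and (4). Both also follow directly from the hypothesis of [4].

The finite *approximants* of $M$ are defined inductively. The constant $\bot$, which denotes $\emptyset$, is one. If $M\Downarrow\lambda\vec y.\,xM_1\cdots M_m$ and each $A_i$ approximates $M_i$, then $\lambda\vec y.\,xA_1\cdots A_m$ is another. The model is *approximable* if $[\![M]\!]_\rho$ is always the union of the sets $[\![A]\!]_\rho$ over the approximants $A$ of $M$.

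Let $D$ be nonempty and approximable. Lemma 1 follows from (3) by induction on $A$. A divergent term has only the approximant $\bot$, so its interpretation is empty. A convergent term has nonempty interpretation: for any $\alpha\in D$, we have $\alpha\in[\![xM_1\cdots M_m]\!]_\rho$ when $\rho(x)=\{\emptyset\to\dots\to\emptyset\to\alpha\}$ with $m$ arrows, and abstraction preserves nonemptiness. This gives (4).

Thus (i), (ii) and (iii) are also equivalent for every nonempty approximable extensional K-model.
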